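\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\fin}{\hfill$\Box$\medskip}
\begin{document}
\title[Almost complex manifolds with a cycle of rational curves]{Almost complex manifolds of class VII with a cycle of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed almost complex $4$-manifold with $b_1=1$ and $b^+=0$. We show that a connected union of pseudoholomorphic spheres which carries $H_1(X,\Q)$ has the same homology classes as a curve in a Kato surface, possibly blown up, with the same second Betti number. The disconnected case is classified too. If no exceptional class is orthogonal to all the spheres of the cycle, then the trees are chains and a second cycle, not homologous to zero, is of Inoue-Hirzebruch type. Thus Dloussky's description of the curves holds without integrability. On the other hand, an example shows that the missing curves need not exist. As an application, under an unknottedness condition the pair formed by $X$ and the curve is homeomorphic to a holomorphic pair.
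\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A closed connected almost complex $4$-manifold $(X,J)$ will be called \emph{of class VII} if $b_1(X)=1$ and $b^+(X)=0$. Nothing else is assumed about $\pi_1(X)$, and $J$ need be neither integrable nor tamed. We put $n=b_2(X)$ and $L(X)=H_2(X,\Z)/{\rm Torsion}$, and let $K\in L(X)$ be dual to $-c_1(J)$. The basic tool is the following.

\begin{Th}[\cite{DON}] The intersection form of a closed oriented smooth $4$-manifold with $b^+=0$ is diagonalizable over $\Z$.
\end{Th}

It implies that the \emph{exceptional classes}, defined by $e^2=K.e=-1$, form a basis of $L(X)$.

By a \emph{Kato surface} we mean a compact complex surface with a global spherical shell whose minimal model has $b_2>0$; thus blow-ups are allowed. Such a surface has fundamental group $\Z$ and exactly $b_2$ rational curves. These have normal crossings and contain one or two cycles, each of which carries the first rational homology group \cite{Ka,D1}.

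Building on work of I. Nakamura \cite{N1,N2}, G. Dloussky \cite{D20} compared these examples with an arbitrary minimal complex surface of class VII containing a cycle $C$ of rational curves. His main result makes three assertions.
\begin{itemize}
\item The trees attached to $C$ are chains, at most one for each curve of $C$.
\item If there is a second cycle, the surface is an Inoue-Hirzebruch surface and there are no trees.
\item No connected component of the maximal divisor is a tree.
\end{itemize}
Since then OpenAI \cite{OA} has given a proof of the global spherical shell conjecture, which X. Li \cite{Li} has reworked in detail: every minimal complex surface of class VII with $b_2>0$ is a Kato surface. This completes the picture when $J$ is integrable. All these proofs rely on holomorphic line bundles or on deformations of the complex structure. Here we remove integrability. We use neither of these tools, nor the result of \cite{OA}.

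A \emph{curve} is a finite union of closed irreducible $J$-holomorphic curves, called its components. It is \emph{essential} if each of its connected components carries $H_1(X,\Q)$. A \emph{model} of a curve $D\subset X$ is a curve $D'$ in a disjoint union $S$ of Kato surfaces, together with an isometry $L(X)\to L(S)$ preserving $K$ and a bijection between the components of $D$ and $D'$ preserving classes and genera. In particular $b_2(S)=b_2(X)$.

\begin{Th}\label{A} Let $(X,J)$ be of class VII and let $D$ be an essential curve with rational components. Then $D$ has normal crossings and has a model. If $D$ is connected, the model is a single Kato surface.

Conversely, every essential curve with rational components in a finite disjoint union of Kato surfaces is a model of such a curve $D$, in a manifold with $\pi_1(X)=\Z$.
\end{Th}

The absence of exceptional curves is a weak condition when $J$ is not integrable (Example \ref{many}). We replace it by a homological one: a cycle $C$ \emph{fills} $X$ if no exceptional class is orthogonal to all the components of $C$. This controls all the other curves, whatever their genus and whether essential or not.

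\begin{Th}\label{B} Let $(X,J)$ be of class VII and let $C$ be an essential cycle of rational curves which fills $X$. Let $D$ be a curve containing $C$, and let $C+A$ be the connected component of $C$ in $D$. Suppose that no other connected component of $D$ is zero in $L(X)$. Then:

1) $D$ has a model which is a single Kato surface.

2) Each connected component of $A$ is a chain of embedded spheres which meets $C$ once, on its first curve. Each component of $C$ meets at most one chain whose first curve is not exceptional.

3) The other connected components of $D$ are chains of embedded spheres, with at most one exception $C'$. This is a cycle of rational curves or an embedded torus, and $K+C+C'=0$. If $C'$ exists, every chain of $A$ starts with an exceptional curve. If $C'$ is a cycle, the model is a possibly blown-up Inoue-Hirzebruch surface.
\end{Th}

This contains the first two assertions of Dloussky's theorem (Remark \ref{integrable}). The third one is false in our setting, and so is the existence of $b_2$ rational curves. Example \ref{missing} has an essential filling cycle and no exceptional curve, but it has $b_2=6$ and only four rational curves, two of which are isolated.

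Finally, the resemblance with a Kato surface can be made geometric.

\begin{Th}\label{C} Let $(X,J)$ be of class VII and let $D$ be a connected curve with rational components such that $\pi_1(D)\to\pi_1(X)$ is onto. Let $G$ be the kernel of $\pi_1(X\setminus D)\to\pi_1(X)$. Suppose that

i) $G$ is trivial, or

ii) $G$ is abelian and $D$ has $b_2(X)$ components.

\noindent Then there is an orientation preserving homeomorphism from $X$ to a Kato surface which maps $D$ onto a holomorphic curve.
\end{Th}

Case ii) is a topological counterpart of the theorem of Dloussky, Oeljeklaus and Toma on surfaces with $b_2$ rational curves \cite{DOT}. We do not know whether it is enough in general to assume that $G$ is abelian.

The list of possible classes of curves comes from \cite{N2,D20}, and double coverings are already used in \cite{D20}. Related lattice embeddings are studied in \cite{SSW} for trees and in \cite{Si} for cycles. Donaldson's theorem is applied to cyclic coverings in \cite{FHMT,Kaw}. Our main step is Proposition \ref{key}: in a covering of large prime degree, the classes of the curves satisfy the proximity relations of a periodic system of infinitely near points.

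\section{Classes of curves in cyclic coverings}
An irreducible curve is the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. Its genus is the genus of that surface. We denote a curve and its class by the same letter, and put $p_a(Y)=1+\frac12(Y^2+K.Y)$. We use two standard facts \cite[Appendix E]{MS}.
\begin{itemize}
\item Distinct irreducible curves meet in finitely many points. Each point contributes positively to their product, and contributes $1$ only if the curves are smooth and transverse there.
\item The genus of an irreducible curve is at most $p_a$, with equality exactly when the curve is embedded.
\end{itemize}

We have $K^2=2\chi+3\sigma=-n$. In a diagonal basis the coordinates of $K$ are odd, hence equal to $\pm1$. After changing signs we get a basis $(e_i)_{i\in V}$ with $e_i.e_j=-\delta_{ij}$ and $K=\sum e_i$. Its members are the exceptional classes. We write $e_I=\sum_{i\in I}e_i$. For $Y=\sum y_ie_i$ we have
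$$p_a(Y)=1-\tfrac12\sum y_i(y_i+1).$$
So $p_a\le1$, with equality exactly for the classes $-e_I$. The classes with $p_a=0$ are $e_i-e_I$ and $-2e_i-e_I$, with $i\notin I$. We call $i$ the \emph{head} of $e_i-e_I$. The other classes with $p_a\ge0$ are called \emph{headless}; all their coordinates are $\le0$.

A \emph{configuration} is a finite family of classes with $p_a\ge0$ and with non-negative mutual products. The components of a curve form a configuration. The graph $\Gamma$ of a configuration joins two members $Y,Y'$ by $Y.Y'$ edges. Since $p_a(Y+Y')=p_a(Y)+p_a(Y')+Y.Y'-1$, a connected configuration satisfies
\begin{equation}\label{genus}
b_1(\Gamma)+\sum p_a(Y)=p_a\Bigl(\sum Y\Bigr)\le1 .
\end{equation}
In particular $\Gamma$ then has at most one circuit, where a double edge counts as a circuit.

\begin{Lem}\label{heads} Distinct members of a configuration have distinct heads. A connected configuration has at most one headless member.
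\end{Lem}
Proof: The first claim follows from $(e_i-e_I).(e_i-e_{I'})<0$. Let $Y_0$ be headless. Number the other members so that $Y_k.\Sigma_k>0$, where $\Sigma_k=Y_0+\cdots+Y_{k-1}$. If all coordinates of $\Sigma_k$ are $\le0$, then $Y_k$ must have a head at which the coordinate of $\Sigma_k$ is negative. Hence all coordinates of $\Sigma_{k+1}$ are $\le 0$, and we conclude by induction.\fin

Let $\rho:X_p\to X$ be the cyclic covering of prime degree $p$ defined by a generator of $H^1(X,\Z)$. Let $\tau$ generate its group, and let $\wt D=\rho^{-1}(D)$.

\begin{Lem}\label{cover} For large $p$, the manifold $X_p$ is of class VII and $\tau$ permutes freely its exceptional classes $(e_j)_{j\in\wt V}$. The map $\rho_*$ sends them to the exceptional classes of $X$ and identifies $\wt V/\tau$ with $V$.
\end{Lem}
Proof: The first rational homology of the infinite cyclic covering is a finitely generated $\Q[t^{\pm1}]$-module. By the Wang sequence, $b_1(X)=1$ means that $t-1$ is onto on this module, which is therefore torsion. So $t^p-1$ is onto for large primes $p$, and $b_1(X_p)=1$. As $\chi(X_p)=pn=-\sigma(X_p)$, we get $b_2(X_p)=pn$ and $b^+(X_p)=0$.

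Since $\tau$ preserves $K$, it permutes the exceptional classes. Its Lefschetz number is zero and equals its trace on $L(X_p)$, so it fixes none of them. The last claim follows from $\rho_*x.\rho_*y=\sum_k x.\tau^ky$ and $K.\rho_*x=K.x$.\fin

From now on $p$ is a prime which is large with respect to $X$ and to the curve considered.

\begin{Lem}\label{ess} Let $D$ be a connected essential curve with rational components. Then all components of $\wt D$ are embedded spheres with a head. The graph of $\wt D$ is connected and has exactly one circuit, and the class of $\wt D$ has the form $-e_I$. The curve $D$ has normal crossings and $\pi_1(D)=\Z$.
\end{Lem}
Proof: The curve $\wt D$ is connected because $D$ is essential and $p$ is large. Its components are rational. An automorphism of $\mathbb P^1$ has a fixed point, so $\tau$ permutes them freely. By Lemma \ref{heads} none is headless, so all have $p_a=0$ and are embedded.

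An automorphism of odd order of a finite tree fixes a vertex. Hence the graph has a circuit. By (\ref{genus}) the circuit is unique and $p_a(\wt D)=1$. Being invariant, the circuit has length at least $p$. A tangency or a triple point would give a circuit of length $2$ or $3$, so there is none. Finally the dual graph of $D$ is connected and has Euler characteristic $0$.\fin

For the constructions we need a variant of an observation of Bohr \cite{Bo}.

\begin{Lem}\label{J} Let $X$ be a closed connected oriented smooth $4$-manifold with $b_1=1$ and $b^+=0$. Let $(e_i)$ be a diagonal basis of $L(X)$ and $K=\sum e_i$. Let $D$ be a union of immersed oriented spheres whose only singularities are positive transverse double points. Suppose that each sphere $Y$ has $p_a(Y)$ self-crossings. Then $D$ is a curve for some $J$ with canonical class $K$.
\end{Lem}
Proof: A regular neighbourhood $N$ of $D$ is a plumbing. It has an almost complex structure $J_0$ for which $D$ is holomorphic, and $c_1(J_0).Y=2+Y^2-2p_a(Y)=-K.Y$. As $K$ is characteristic, $X$ has a spin$^c$ structure with $c_1=-K$ modulo torsion. On $N$ it is the structure defined by $J_0$, because $H^2(N,\Z)$ is torsion free. Thus $J_0$ is given by a unit section of the positive spinor bundle over $N$. The only obstruction to extending this section lies in $H^4(X,N;\Z)=\Z$ and equals $\frac14(K^2-2\chi-3\sigma)=0$.\fin

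\section{Kato model of an essential curve}
We use the Enriques diagrams of infinitely near points (see \cite{CA}), modified to allow cycles. For a single cycle the labels below carry the same information as the sequences of \cite{D1}.

\begin{Def} A \emph{diagram} is a finite set $V$ with a partially defined map $f:V\to V$. We call $f(j)$ the parent of $j$, and $j$ a child of $f(j)$. A vertex without a parent is a root. Every other vertex has a label $0$, $1$ or $2$, subject to three conditions:

(i) the parent of a vertex labelled $1$ is not a root, and the parent of a vertex labelled $2$ is labelled $1$ or $2$;

(ii) a vertex has at most one child labelled $1$ and at most one labelled $2$;

(iii) no cycle of $f$ is labelled $2$ throughout.

\noindent Put $g(j)=f(f(j))$ if $j$ is labelled $1$, and $g(j)=g(f(j))$ if $j$ is labelled $2$. By (i) and (iii) this defines $g(j)$, as an iterate of $f$ at $j$. We set
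$$\Delta_i=e_i-\sum_{f(j)=i}e_j-\sum_{g(j)=i}e_j .$$
\end{Def}

Each connected component of the graph of $f$ either is a rooted tree or has exactly one cycle. When $V$ has exactly one cycle, we denote its component by $V^\circ$. The \emph{unrolled diagram} $\wh V$ then consists of the universal covering of $V^\circ$ and of $\Z$ copies of each rooted tree. The same rules define $g$ and $\Delta_j$ on $\wh V$.

\begin{Prop}\label{real} Let $V$ be a diagram with $k\ge1$ cycles. There is a disjoint union $S$ of $k$ Kato surfaces, with exceptional classes $(e_i)_{i\in V}$, containing distinct rational curves $E_i$ of classes $\Delta_i$, $i\in V$. If $k=1$, the universal covering $\wh S$ has the following properties.

1) The group $H_2(\wh S,\Z)$ has an equivariant diagonal basis $(e_j)_{j\in\wh V}$ in which the lifts of the $E_i$ have the classes $\Delta_j$.

2) If $D'$ is a union of curves $E_i$ with $i\in V^\circ$, the complement of its preimage in $\wh S$ has abelian fundamental group. This group is torsion free if $D'$ contains all these curves.
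\end{Prop}
Proof: Suppose first that $V$ is connected, and fix a vertex $o$ of the cycle. Cut the edge from $o$ to $f(o)$, and give $f(o)$ a new child $o'$ with the label of $o$. This gives a tree rooted at $o$. Let $O_o$ be the origin of the unit ball $\B\subset\mathbb C^2$, with coordinates $(x_o,y_o)$. Inductively, for $i\in V$, blow up $O_i$. For each child $j$ of $i$, let $O_j$ be the origin of the chart
\begin{equation}\label{charts}
(x_i,y_i)=\bigl((x_j+c_j)y_j,\,y_j\bigr),\qquad (y_j,\,x_jy_j)\qquad\text{or}\qquad(x_jy_j,\,y_j),
\end{equation}
according as $j$ is labelled $0$, $1$ or $2$. The $c_j$ are distinct non-zero numbers, so by (ii) different children give different points. We obtain $\Pi:\B^\Pi\to\B$, and the point $O_{o'}$ has not been blown up.

Embed $\overline\B$ around $O_{o'}$ by the map $\sigma$ given by $(x_{o'},y_{o'})=\varepsilon(x_o,y_o)$, with $\varepsilon$ small. Glue the two boundary spheres of $U=\overline{\B^\Pi}\setminus\sigma(\B)$ by $\sigma\Pi$. This is Kato's construction \cite{Ka,D1}. The vertices of the cycle give a minimal Kato surface, and the others give further blow-ups.

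The covering $\wh S$ is a union of copies $U_m$ of $U$, $m\in\Z$. If we fill the inner boundary of $U_m\cup\cdots\cup U_{m'}$ with a ball, we get the iterated blow-up of $\B$ at points $O_j$ indexed by the corresponding part of $\wh V$. Let $e_j$ be the total exceptional class of $O_j$.

In (\ref{charts}) the new exceptional curve is $\{y_j=0\}$. The strict transform of $\{y_i=0\}$ contains $O_j$ only for the label $1$, and that of $\{x_i=0\}$ only for the label $2$. In both cases it is $\{x_j=0\}$. Moreover $\sigma$ preserves the axes. Hence the strict transform of the exceptional curve of $O_i$ contains $O_j$ exactly when $i=f(j)$ or $i=g(j)$. By (iii) this happens for finitely many $j\in\wh V$. So this curve gives a compact rational curve of class $\Delta_i$ in $\wh S$. This proves 1), and we get the $E_i$ by projection.

The map $\Pi\sigma$ fixes $0$ and sends $\overline\B$ into $\B$, so its iterates tend uniformly to $0$. Blowing down therefore identifies the complement of all the lifted curves in the interior of $\bigcup_{m'\ge m}U_{m'}$ with $\B\setminus\{y_o=0\}$ or $\B\setminus\{x_oy_o=0\}$. Letting $m\to-\infty$, we see that the fundamental group of their complement in $\wh S$ is a direct limit of groups $\Z$ or $\Z^2$. It is abelian and torsion free. Removing fewer curves gives a quotient of this group. This proves 2).

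In general we apply this construction to each component with a cycle. Each rooted tree is then realized by the blow-ups (\ref{charts}), starting at a point outside the curves already constructed. This does not affect 2).\fin

Now let $D\subset X$ be a curve. If $a\in\wt V$ is the head of a component of $\wt D$, we write this component as $D_a=e_a-e_{I_a}$. For any other $a\in \wt V$ we put $D_a=e_a$ and $I_a=\emptyset$. The classes $(D_a)_{a\in\wt V}$ form a $\tau$-invariant configuration, which we call the \emph{completed configuration}. We draw an arrow $a\to j$ when $j\in I_a$. For $a\ne b$ we have
\begin{equation}\label{prod}
0\le D_a.D_b=\#\{\text{arrows between $a$ and $b$}\}-|I_a\cap I_b| .
\end{equation}

\begin{Prop}\label{key} Suppose that every index receives at most two arrows, and that every circuit of the completed configuration is $\tau$-invariant. Then $\wt V$ has a $\tau$-invariant structure of diagram with $\Delta_a=D_a$ for all $a$. Each component of this diagram which has a cycle contains a circuit of the configuration. The quotient $V$ is a diagram whose classes $\Delta_i$ are the $\rho_*D_a$.
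\end{Prop}
Proof: By (\ref{prod}) we can choose, for each pair $\{a,b\}$, an injection from $I_a\cap I_b$ to the set of arrows between $a$ and $b$. As $p$ is odd, $\tau$ acts freely on pairs, so the choice can be made equivariant.

An index which receives no arrow is a root. If $j$ receives only the arrow $b\to j$, put $f(j)=b$ and label $j$ by $0$. If $j$ receives two arrows, let $a\to b$ be the arrow assigned to $j$, and put $f(j)=b$, $g(j)=a$. Since $a\to b$, exactly one of the equalities $a=f(b)$ and $a=g(b)$ holds. Label $j$ by $1$ in the first case and by $2$ in the second. Condition (i) is clear, and (ii) holds because the assignment is injective.

Let $Z$ be a cycle of $f$ and $P$ its connected component in the graph of $f$. Let $u$ be the number of $j\in P$ such that $g(j)$ is defined and lies in $P$. There are $|P|+u$ arrows with both ends in $P$. Exactly $u$ indices receive two arrows from $P$, because $f^{-1}(P)=P$. Summing (\ref{prod}) gives
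$$\sum_{\{a,b\}\subset P}D_a.D_b=|P| .$$
A graph with as many edges as vertices has a circuit, so $P$ contains a circuit of the configuration. This circuit is invariant. Hence $\tau P=P$ and $\tau Z=Z$. If $Z$ were labelled $2$ throughout, $g$ would be constant on $Z$, and its value would be fixed by $\tau$. This contradicts Lemma \ref{cover}, so (iii) holds.

By construction $\Delta_a=D_a$. Since the action is free, the fibres of $f$ and $g$ in $\wt V$ map bijectively to those in $V$. Also every cycle in $V$ is the image of a cycle in $\wt V$. The last claim follows.\fin

Arrows now stay inside the components of the diagram. By (\ref{prod}), a connected part of the completed configuration therefore lies in one component of the diagram.

\medskip
Proof of Theorem \ref{A}: Apply Lemma \ref{ess} to each connected component of $D$. The resulting classes $-e_I$ are mutually orthogonal, so the sets $I$ are disjoint. Thus all coordinates of the class $\wt D$ are $0$ or $-1$. Consequently a head receives at most two arrows, and any other index $j$ receives at most one. In the latter case $D_j=e_j$ lies on no circuit. So the circuits of the completed configuration are those of $\wt D$, one in each connected component, and they are invariant.

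Proposition \ref{key} gives a diagram, with at most as many cycles as $D$ has connected components. Each connected component of $\wt D$ lies in an invariant component of the diagram. That component has a cycle, since a root would be fixed by $\tau$. Proposition \ref{real} now gives the model.

Conversely, let $D'\subset S_1\sqcup\cdots\sqcup S_k$ be given. In $S_1$ and $S_2$ choose embedded loops which generate $\pi_1$ and avoid $D'$. Remove tubular neighbourhoods $S^1\times B^3$ of these loops, and glue the boundaries by the product of the identity of $S^1$ and a reflection of $S^2$. Continue with $S_3,\dots,S_k$. The resulting manifold $X$ has $\pi_1(X)=\Z$, and $D'$ remains essential in it. Euler characteristics add, so $b_2(X)=\sum b_2(S_i)$. Surfaces in $S_i$ can be moved off the loops, so $L(X)=\bigoplus L(S_i)$. Lemma \ref{J} provides $J$.\fin

\begin{Ex}\label{many} A cycle of length $4$ labelled $1$ throughout gives an Inoue-Hirzebruch surface with curves $e_i-e_{i+1}-e_{i+2}$, $i\in\Z/4$. Applying the converse to $k$ copies of it, we get a manifold of class VII with $2k$ disjoint essential cycles. It has no exceptional curve, since each $e_i$ has negative product with one of the given curves.
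\end{Ex}

\begin{Ex} Theorem \ref{A} fails for cycles which are not essential. The manifold $2\CPb$ contains disjoint spheres of classes $e_1-e_2$ and $-e_1-e_2$. A push-off of the first one, with reversed orientation, meets it in two positive points. A second copy of $2\CPb$ contains a chain of spheres of classes $-e_3$, $e_3-e_4$, $e_4$. In $(S^1\times S^3)\#4\CPb$, join $e_1-e_2$ to $-e_3$ and $-e_1-e_2$ to $e_4$ by tubes. Lemma \ref{J} gives a connected curve with components
$$e_1-e_2-e_3,\qquad e_2-e_1,\qquad e_3-e_4,\qquad e_4-e_1-e_2 .$$
The first two form a cycle $C$ with $\sharp(C)-C^2=3$, where $\sharp(C)$ is the number of components. A model would be a minimal Kato surface with $b_2=4$. In such a surface $\sharp(C)-C^2$ is $4$ or $8$ \cite[Thm 0.2]{D20}.
\end{Ex}

\section{Connected components of a curve containing a filling cycle}
Proof of Theorem \ref{B}: We work in $X_p$. A component $D_a$ of $\wt D$ with a head is not $\tau$-invariant, so it maps with degree one onto a component of $D$. Hence $|I_a|=K.D_a+1$ is bounded independently of $p$. We take $p$ larger than twice this bound. The projection formula shows that the cycle $\wt C$ fills $X_p$.

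\smallskip
{\bf Step 1: the cycle.} By Lemma \ref{ess}, the components of $\wt C$ have heads and $\wt C=-e_I$. Put $H=\wt V\setminus I$, so that $K+\wt C=e_H$. Every index occurs in some component of $\wt C$. Comparing coordinates, we find that
\begin{itemize}
\item an index in $H$ is a head of $\wt C$ and receives one arrow from $\wt C$;
\item an index in $I$ receives two arrows from $\wt C$ if it is a head of $\wt C$, and one otherwise.
\end{itemize}
By adjunction, $e_H.D_a=0$ for each component $D_a$ of $\wt C$. So $I_a\cap H$ is empty if $a\notin H$, and consists of one element $a^+$ if $a\in H$. Thus $z\mapsto z^+$ is a permutation of $H$. Its cycles are cycles of the diagram which Proposition \ref{key} attaches to the curve $C$ alone, and that diagram has only one cycle. So $H$ is either empty or a single cycle. In the latter case $|H|\ge p$, since $H$ is invariant.

\smallskip
{\bf Step 2: headless curves and circuits.} Each added class $D_j=e_j$ meets $\wt C$. By (\ref{genus}), a circuit of the completed configuration other than $\wt C$ therefore consists of components of $\wt D$ disjoint from $\wt C$. Let $Y=\sum y_je_j$ be either the sum of such a circuit or a headless component of $\wt D$. All $y_j$ are $\le0$, and $p_a(Y)\ge0$.

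We have $Y\ne0$. Otherwise $Y$ would meet no other component of $\wt D$, and its image would be a connected component of $D$ of class zero, different from $C+A$.

From $0\le Y.\wt C=\sum_{j\in I}y_j$ we see that $Y$ is supported in $H$ and is orthogonal to each component of $\wt C$. For $z\in H$ this gives $y_z=y_{z^+}$. As $|H|>1$ and $p_a(Y)\ge0$, we obtain $Y=-e_H$.

Two such curves have negative product, so they share a component, and by (\ref{genus}) they coincide. Hence there is at most one. We call it $\wt C'$ and call its image $C'$. It is invariant, and $K+C+C'=0$. If $\wt C'$ is irreducible, it is not rational, so it is an embedded torus. Otherwise it is a cycle of at least $p$ spheres. In particular all circuits are invariant.

\smallskip
{\bf Step 3: curves with a head.} Let $D_a$ be a component of $\wt D$ outside $\wt C$. By Lemma \ref{heads} and Step 1, the index $a$ lies in $I$ and receives a single arrow $c(a)\to a$ from $\wt C$. Put $H_a=I_a\cap H$. Since $0\le D_a.\wt C=1-|I_a\cap I|$, there are two cases:
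\begin{itemize}
\item $D_a$ meets $\wt C$ once, and $I_a=H_a$;
\item $D_a$ is disjoint from $\wt C$, and $I_a=H_a\cup\{b(a)\}$ with $b(a)\in I$.
\end{itemize}

\emph{(a) The map $b$ is injective, and $b(a)$ is not a head of $\wt C$.} Suppose $b(a)=b(a')$ with $a\neq a'$. By (\ref{prod}) there is an arrow, say $a\to a'$. As $a'\in I$, we get $a'=b(a)=b(a')\in I_{a'}$, which is false. If $j=b(a)$ were a head of $\wt C$, then $I_j$ would contain neither $j$ nor an element of $H$. So $I_a\cap I_j=\emptyset$ and $D_a.D_j>0$, a contradiction.

\emph{(b) If $H_a$ is not empty, it is an arc of $H$ starting at $c(a)^+$. Let $z$ be its last element. In the first case $D_a$ meets $D_z$, and in the second case $z\to b(a)$.} Indeed, suppose $w\in H$ and $w^+\in H_a$. By (\ref{prod}) there is an arrow between $a$ and $w$, so $w\in H_a$ or $w=c(a)$. Since $|H_a|<|H|$, this proves the first sentence. For the last element we have $a\to z$ and $I_a\cap I_z\cap H=\emptyset$. The rest follows from (\ref{prod}).

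\emph{(c) The sets $H_a$ are pairwise disjoint.} If $H_a$ meets $H_{a'}$, there is an arrow, say $a\to a'$, and so $a'=b(a)$. By (b), the last element of $H_a$ is $c(a')$, and $H_{a'}$ starts just after it. As $|H_a|+|H_{a'}|<p\le|H|$, the two arcs cannot meet.

\smallskip
{\bf Step 4: conclusion.} If $\wt C'$ exists, then $D_a.\wt C'=-|H_a|$. So every component $D_a$ outside $\wt C$ and $\wt C'$ has $H_a=\emptyset$ and is disjoint from $\wt C'$. If it meets $\wt C$, it is exceptional.

By (a) and (\ref{prod}), a component $D_a$ outside $\wt C$ has product at most $2$ with the rest of $\wt D$. One unit can come from $\wt C$ or from $b(a)$, and one from $b^{-1}(a)$. Together with Step 2, this shows that outside $\wt C$ and $\wt C'$ there are only chains, and that those which meet $\wt C$ do so once, at an end. The chains are freely permuted by $\tau$, so they embed in $X$. If the first curve $D_a$ of a chain attached to $\wt C$ is not exceptional, then by (b) it meets $\wt C$ on a curve $D_z$ with $z\in H_a$. By (c), two such chains meet different components of $\wt C$. This proves 2), and 3) except for its last sentence.

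By Step 1, (a) and (c), every index receives at most two arrows. So Proposition \ref{key} applies. The diagram is connected and has no root, because every index receives an arrow from $\wt C$. Proposition \ref{real} gives a single Kato surface which is a model for the rational components of $D$.

If $C'$ is a torus, all $H_a$ are empty, so the cycle of the diagram $V$ is $H/\tau$ and is labelled $0$ throughout. Its vertices have no child labelled $2$. In (\ref{charts}) we may therefore take $c_j=0$ along the cycle. The axis $\{x_o=0\}$ then closes up to an elliptic curve of class $-e_{H/\tau}=C'$. This proves 1). If $C'$ is a cycle, the model has two cycles, so its minimal model is an Inoue-Hirzebruch surface \cite[Thm 8.1]{N1}.\fin

\begin{Rem}\label{integrable} Let $X$ be a minimal complex surface of class VII with a cycle $C$. The image of $H_1(C,\Z)$ has index $1$ or $2$ in $H_1(X,\Z)$ \cite[(2.13)]{N1}. So the preimage $\wt C$ in the threefold cyclic covering is an essential cycle. It also fills this covering. For Enoki surfaces this is clear, as the curves of $\wt C$ are the $e_i-e_{i+1}$. Otherwise, by \cite[(2.4)]{N2}, an exceptional class orthogonal to all components of $\wt C$ equals $K+\wt C$. This is impossible because $(K+\wt C)^2$ is divisible by $3$. So Theorem \ref{B} applies to the covering, and its description of the trees and of a second cycle descends to $X$. The torus occurs in parabolic Inoue surfaces.
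\end{Rem}

\begin{Ex}\label{missing} On $T^4=\mathbb R^4/\Z^4$ consider the group $(\Z/2)^3$ generated by $x\mapsto -x$ and
$$x\mapsto(x_1+\tfrac12,\,x_2,\,-x_3+\tfrac12,\,-x_4),\qquad x\mapsto(x_1+\tfrac12,\,-x_2,\,x_3,\,-x_4+\tfrac12).$$
Every element other than $\pm{\rm id}$ translates some coordinate by $\frac12$, so it has no fixed point. There is no non-zero invariant constant $1$-form or $2$-form. The quotient is thus a rational homology sphere with four points of type $\mathbb C^2/\pm1$. Resolve them by $(-2)$-spheres. We obtain a negative definite manifold $Y$ with $b_1=0$ and $b_2=4$. It is a free quotient of a Kummer surface, of the kind considered by Hitchin \cite{Hi}. The Kummer surface is spin, so $w_2(Y)$ vanishes on spherical classes, and these have even square.

In a suitable diagonal basis the four disjoint spheres have the classes $-e_1-e_2$, $-e_3-e_4$, $T_1=e_1-e_2$ and $T_2=e_3-e_4$. Let $X$ be the connected sum of $Y$ with an Enoki surface whose cycle has components $e_5-e_6$ and $e_6-e_5$. Join the first two spheres to $e_5-e_6$ by tubes. This gives an essential filling cycle $C$ with components
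$$e_5-e_6-e_1-e_2-e_3-e_4,\qquad e_6-e_5 .$$
By Lemma \ref{J}, $D=C+T_1+T_2$ is a curve for some $J$.

Perturb $J$ generically in $X\setminus D$. By transversality \cite[\S4.1]{We}, an irreducible curve $E\not\subset D$ of genus $\gamma$ then satisfies $\gamma-1-K.E\ge0$. The list of classes in Section 1 shows that $E$ is a sphere of class $e_i$ or a torus of class $0$. The classes $e_1,\dots,e_4$ are not spherical. Each of $e_5$ and $e_6$ has negative product with a component of $C$. So $X$ has no exceptional curve and exactly four rational curves, while $b_2(X)=6$. The spheres $T_1$ and $T_2$ meet no other curve.
\end{Ex}

\section{Application: homeomorphism type of the pair}
Put $R=\Z[t^{\pm1}]$. In this section a hat denotes the infinite cyclic covering, and homology is integral unless otherwise stated. We use two consequences of Freedman's theory.

\begin{Th}[{\cite[Thm 1.10]{CP}}]\label{CP} Let $W,W'$ be compact oriented smooth $4$-manifolds with fundamental group $\Z$ and connected boundaries $M,M'$. Suppose that $\pi_1(M)$ and $\pi_1(M')$ map onto $\Z$, and that $H_1(\wh M)$ and $H_1(\wh M')$ are torsion $R$-modules. Let $h:M\to M'$ be an orientation preserving homeomorphism compatible with the maps to $\Z$, and let $F:H_2(\wh W)\to H_2(\wh W')$ be an $R$-linear isometry. Suppose that the map $H_2(\wh W,\wh M)\to H_2(\wh W',\wh M')$ dual to $F^{-1}$ induces $h_*$ on $H_1(\wh M)$. Then $h$ extends to a homeomorphism $W\to W'$.
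\end{Th}

\begin{Th}[\cite{DH}]\label{DH} Consider a homotopy equivalence between compact aspherical $4$-manifolds with elementary amenable fundamental group. If it is a homeomorphism on the boundary, it is homotopic, relative to the boundary, to a homeomorphism.
\end{Th}

The next lemma is due to Kawauchi \cite{Kaw} for all smooth definite manifolds with fundamental group $\Z$. We include a proof in our case.

\begin{Lem}\label{diag} Let $X$ be of class VII with $\pi_1(X)=\Z$. Then $\wh L=H_2(\wh X)$ has a diagonal $\Z$-basis $(t^k\hat e_i)_{k\in\Z,\,i\in V}$, where $\hat e_i$ projects to $e_i$.
\end{Lem}
Proof: The $R$-module $\wh L$ is free of rank $n$, and its hermitian intersection form is nonsingular \cite[\S10.7]{FQ}. Moreover $H_2(X_p)=\wh L/(t^p-1)\wh L$. A given element of $\wh L$ has the same square in $X_p$ for large $p$, so $\wh L$ is negative definite. Let $(x_i)$ be an $R$-basis and $(y_i)$ its dual basis. Put $m=-\sum y_i^2$, and choose $\ell$ with $x_i.t^kx_j=0$ for $|k|\ge\ell$.

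Let $e$ be an exceptional class of $X_p$. Its coefficient on $t^kx_i$ is $\tau^{-k}e.y_i$. The classes $\tau^{-k}e$ are orthogonal and of square $-1$. By Bessel's inequality, at most $m$ coefficients are non-zero. If $p>m(\ell+1)$, there are $\ell$ consecutive residues $k$ which do not occur. Cutting at this gap, we lift $e$ to $\hat e\in\wh L$ with $\hat e.t^{pq}\hat e=0$ for $q\ne0$. Hence $\hat e^2=-1$.

Choose such an $\hat e_i$ over each $e_i$. The vectors $t^k\hat e_i$ have square $-1$ and are distinct up to sign, so they are orthogonal. They span a nonsingular $R$-submodule of rank $n$, which is therefore $\wh L$.\fin

Proof of Theorem \ref{C}: The curve $D$ is essential. By Lemma \ref{ess}, $\pi_1(D)=\pi_1(X)=\Z$. Let $V$ be the diagram and $(S,D')$ the model obtained in the proof of Theorem \ref{A}.

\smallskip
{\bf Step 1: an equivariant isometry.} Index the basis of Lemma \ref{diag} by $V\times\Z$. There is an $\ell$ such that the indices occurring in any one component of $\wh D$ have second coordinates differing by at most $\ell$. We may assume that $V$ was constructed with $p>3\ell$. Reduction modulo $p$ is then injective on each of these sets of indices. So the components of $\wh D$ have heads, and the arrows they define on $V\times\Z$ cover the arrows on $\wt V$. Each triangle of arrows on $g(j),f(j),j$ lifts to a triangle, since $p>3\ell$. Hence $f$, $g$ and the labels lift, and $V\times\Z$ becomes a covering of the diagram $V$ with group $\Z$.

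The curve $\wh D$ is connected and invariant under $t$. So this covering is connected over $V^\circ$, and it is the unrolled diagram $\wh V$. Proposition \ref{real} gives an $R$-linear isometry
$$\Phi:\wh L\to H_2(\wh S)$$
which matches the components of $\wh D$ with those of $\wh D'$. These classes are linearly independent over $\Z$, because the arrows of $\wh V$ form no directed cycle.

\smallskip
{\bf Step 2: the boundary.} Let $N,N'$ be regular neighbourhoods of $D,D'$, with boundaries $M,M'$ and exteriors $W,W'$. The neighbourhoods are positive plumbings on weighted graphs which $\Phi$ identifies. So there is an orientation preserving diffeomorphism $h:(N,D)\to(N',D')$ whose lift matches the components as $\Phi$ does. It remains to extend $h$ over $W$.

As $H_1(\wh N)=H_1(\wh X)=0$, the Mayer-Vietoris sequence gives an exact sequence
$$\wh L\stackrel{\partial}{\longrightarrow}H_1(\wh M)\longrightarrow H_1(\wh W)\longrightarrow0 .$$
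Up to a fixed sign, $\partial x=\sum_Y(x.Y)\mu_Y$, where $\mu_Y$ is the meridian of the component $Y$ of $\wh D$. Therefore
\begin{equation}\label{comp}
\partial'\Phi=h_*\partial .
\end{equation}
The group $G=\pi_1(\wh W)$ is abelian by hypothesis, and $\pi_1(\wh W')$ is abelian by Proposition \ref{real}. So $\pi_1(M)\to\pi_1(W)$ is onto, and its kernel consists of the loops of $\wh M$ whose class lies in $\partial\wh L$. The same holds for $W'$. By (\ref{comp}), $h$ induces an isomorphism from $\pi=\pi_1(W)$ to $\pi_1(W')$.

The pair $(W,M)$ is $1$-connected. By duality $H_3(W;\Z\pi)=H^1(W,M;\Z\pi)=0$, and
\begin{equation}\label{dual}
\pi_2(W)\cong H^2(W,M;\Z\pi)\cong{\rm Hom}_{\Z\pi}\bigl(H_2(W,M;\Z\pi),\Z\pi\bigr).
\end{equation}

\smallskip
{\bf Step 3: case i).} Here $\pi=\Z$. Let $\Lambda\subset\wh L$ be spanned by the components of $\wh D$. Their intersection matrix over $R$ presents $H_1(\wh M)$. It is nondegenerate, because the components are independent in a definite lattice. So $H_1(\wh M)$ is torsion.

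By excision, $H_2(\wh W,\wh M)=\wh L/\Lambda$. The map $H_2(\wh W)\to\wh L$ has image $\Lambda^\perp$. Its kernel is a quotient of the torsion $R$-module $H_3(\wh N,\wh M)\cong\Z$, so it vanishes by (\ref{dual}). Thus $\Phi$ restricts to an isometry $F:H_2(\wh W)\to H_2(\wh W')$. As $\Phi$ preserves the pairing between $\wh L/\Lambda$ and $\Lambda^\perp$, the map it induces on $\wh L/\Lambda$ is dual to $F^{-1}$. By (\ref{comp}), this map induces $h_*$ on $H_1(\wh M)$. Theorem \ref{CP} extends $h$.

\smallskip
{\bf Step 4: case ii).} Now $D'$ contains all the $E_i$, so $G$ is torsion free by Proposition \ref{real}. The group $\pi$ is an extension of $\Z$ by a torsion free abelian group. Hence $\Z\pi$ is an Ore domain \cite[Prop.\ 2.5]{COT}. By (\ref{dual}), the $\Z\pi$-module $\pi_2(W)$ is torsion free. The other homology modules of the universal covering of $W$ have rank zero, so the rank of $\pi_2(W)$ is
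$$\chi(W)=\chi(X)-\chi(D)=n-n=0 .$$
Therefore $\pi_2(W)=0$, and $W$ is aspherical. The same argument applies to $W'$. By Step 2, $h|_M$ extends to a map $W\to W'$ which is an isomorphism on $\pi_1$, hence a homotopy equivalence. As $\pi$ is solvable, Theorem \ref{DH} extends $h$ to a homeomorphism.\fin

\end{document}
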